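\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fl}{\mathrm{Fl}_{n,q}}
\newcommand{\odd}{\sum_{a\text{ odd}}}
\newcommand{\even}{\sum_{a\text{ even}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Laplacian eigenvalues of subspace inclusion graphs\\ over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be the weighted upper Laplacian on the vertices of the complex of flags in $\FF_q^n$. Lew located the eigenvalues of $\Delta$, up to error terms involving a constant $C(n)$, and showed that exactly $\lfloor n^2/4\rfloor+2$ of them are distinct. Both results require $q$ to be large in terms of $n$.

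We prove that Lew's estimates hold for every prime power $q$ with the constant $2/(1-q^{-1/2})$, which is optimal for each $q$. We also prove that, for every $q$, his count is correct for all odd $n$ and almost all even $n$. If the characteristic is not $\pm1$ modulo $8$, it is correct for all $n$ above an absolute constant.
\end{abstract}

\section{Introduction}

Fix an integer $n\geq3$ and a power $q$ of a prime $p$. The spherical building $\Fl$ is the complex of chains of non-zero proper subspaces of $\FF_q^n$. Weighting each simplex by the number of maximal chains containing it gives an inner product on real cochains, and hence an \emph{upper Laplacian} $\Delta_i^+=d_i^*d_i$ in each dimension $i$, where $d_i$ is the coboundary operator. We study $\Delta=\Delta_0^+$. By \cite[Section 1]{Lew}, it is given by
\begin{equation}\label{eq:lap}
(\Delta f)(U)=(n-1)f(U)-\sum_{j=1}^{n-1}\avg\{f(V):\ \dim V=j,\ V\subseteq U\text{ or }V\supseteq U\}.
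\end{equation}

In his work on the cohomology of discrete subgroups of $p$-adic groups, Garland \cite{Gar} showed that the non-zero eigenvalues of $\Delta_i^+$ are at least $n-i-2-o(1)$ as $q\to\infty$. Papikian \cite{Pap08,Pap16} conjectured a more precise picture.

\begin{conjecture}[Papikian \cite{Pap16}]\label{conj}
Fix $n$ and $0\leq i\leq n-3$.
\begin{enumerate}
\item The operator $\Delta_i^+$ has the same number of distinct eigenvalues for all $q$.
\item As $q\to\infty$, its non-zero eigenvalues approach the set $\{n-i-2,\ldots,n-1\}$.
\end{enumerate}
\end{conjecture}

Lew \cite{Lew} treated the case $i=0$ by splitting $\Delta$ into blocks. One block has the eigenvalues $0$ (once) and $n-1$ ($n-2$ times). For each $1\leq k\leq n/2$ there are $\binom nk_q-\binom n{k-1}_q$ copies of a block of size $n-2k+1$, whose eigenvalues we denote by
\[
\lambda_{k,1}\leq\cdots\leq\lambda_{k,n-2k+1}.
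\]
There are $\lfloor n^2/4\rfloor$ pairs $(k,j)$ in all. Let $\mathcal N(n,q)$ be the number of distinct eigenvalues of $\Delta$, and put $\varepsilon(k)=\min\{k/2,1\}$.

\begin{theorem}[Lew \cite{Lew}]\label{thm:lew}
There are $q_0(n)$ and $C=C(n)$ such that, for $q\geq q_0(n)$ and all $k,j$,
\begin{equation}\label{eq:bulk}
\left|\lambda_{k,j}-(n-2)+2\cos\left(\frac{j\pi}{n-2k+2}\right)q^{-k/2}\right|\leq C\,q^{-k/2-\varepsilon(k)},
\end{equation}
and, if $n$ is even and $j=n/2-k+1$,
\begin{equation}\label{eq:middle}
\left|\lambda_{k,j}-(n-2)-\frac{2(n-2k)}{n-2k+2}\,q^{-k}\right|\leq C\,q^{-k-1}.
\end{equation}
Moreover, the resulting intervals for $k<n/2$ (using \eqref{eq:middle} whenever it applies) are pairwise disjoint, and $\mathcal N(n,q)=\lfloor n^2/4\rfloor+2$.
\end{theorem}

Lew asked whether the count holds for all $q$, and asked for explicit bounds on $q_0(n)$. He also suggested that $C(n)$ can be replaced by an absolute constant, possibly $2$. Later, Vollrath \cite{Vol} proved the second part of Conjecture \ref{conj} in all dimensions, together with an upper bound, independent of $q$, on the number of distinct eigenvalues. This bound does not determine $\mathcal N(n,q)$. Lavi \cite{Lavi} found symmetric blocks for the adjacency matrix of the inclusion graph, in the more general setting of finite chain rings.

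Our first result removes the hypothesis on $q$ from the estimates and finds the best constant.

\begin{theorem}\label{thm:est}
Let $C_q=2/(1-q^{-1/2})$.
\begin{enumerate}
\item For every $n\geq3$ and every prime power $q$, the estimates \eqref{eq:bulk} and \eqref{eq:middle} hold with $C=C_q$.
\item For each $q$, no smaller constant works for all $n$. Thus the best constant valid for all $n$ and $q$ is $4+2\sqrt2$.
\item For each $n$, both estimates hold with $C=2$ for all sufficiently large $q$.
\end{enumerate}
\end{theorem}

Throughout, the constants implied by $O(\cdot)$, $\ll$ and $\gg$ are absolute.

\begin{corollary}\label{cor:threshold}
Theorem \ref{thm:lew} holds with $C=C_q$, with $q_0(n)=O(n^4)$ for odd $n$ and $q_0(n)=n^{O(\log n)}$ for even $n$.
\end{corollary}

For fixed $q$ and large $n$ the intervals overlap, so the estimates no longer separate the eigenvalues. Our second result separates them by arithmetic means. We write $\varphi$ for Euler's function.

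\begin{theorem}\label{thm:count}
There is an absolute, effectively computable constant $n_0$ such that the following holds for every power $q$ of every prime $p$. We have
\begin{equation}\label{eq:count}
\mathcal N(n,q)=\left\lfloor n^2/4\right\rfloor+2
\end{equation}
in each of these cases:
\begin{enumerate}
\item $n$ is odd;
\item $n\geq n_0$ and $p\not\equiv\pm1\pmod 8$;
\item $n\geq n_0$ and $\varphi(n+1)\geq0.51(n+1)$.
\end{enumerate}
Whatever $p$ is, \eqref{eq:count} holds for all but $O(\sqrt x\log^2x)$ values of $n\leq x$, and for all $n$,
\[
0\leq\left\lfloor n^2/4\right\rfloor+2-\mathcal N(n,q)\ll\log\log n.
\]
\end{theorem}

Whenever \eqref{eq:count} holds, the $\lambda_{k,j}$ are distinct and $\lambda_{k,j}$ has multiplicity exactly $\binom nk_q-\binom n{k-1}_q$. In particular, the $0$-dimensional case of Conjecture \ref{conj} is true for all odd $n$. By Theorems \ref{thm:lew} and \ref{thm:count}, at most finitely many pairs $(n,q)$ with $p\not\equiv\pm1\pmod8$ violate \eqref{eq:count}. This covers the characteristics $2$, $3$ and $5$. We do not prove \eqref{eq:count} for all pairs; the remaining ones are described in Section \ref{sec:remarks}.

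Both proofs start from Lew's decomposition. We show that, after a shift, each block has an explicit tridiagonal inverse. Theorem \ref{thm:est} then follows from a row sum bound and a variational argument. For Theorem \ref{thm:count} we reduce the blocks modulo primes. For odd $n$, the prime $p$ alone tells the blocks apart. For even $n$, a primitive prime divisor of $q^{n+1-k}-1$ forces an eigenvalue common to two blocks to be rational, and we then compare its size with its denominator.

Section \ref{sec:prelims} collects the standard tools, and Section \ref{sec:blocks} describes the blocks. Theorem \ref{thm:est} and Corollary \ref{cor:threshold} are proved in Section \ref{sec:est}. Common eigenvalues are studied in Section \ref{sec:common}, and the proof of Theorem \ref{thm:count} is completed in Section \ref{sec:count}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Symmetric matrices}

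Write $\sigma_1(X)\geq\cdots\geq\sigma_m(X)$ for the eigenvalues of a real symmetric $m\times m$ matrix $X$. If $m=2M+1$, we call $\sigma_{M+1}(X)$ the \emph{middle eigenvalue}. Let $P$ be the adjacency matrix of the path on $m$ vertices, so that $\sigma_j(\pm P)=2\cos(j\pi/(m+1))$.

\begin{lemma}[See {\cite[Chapter 4]{HJ}}]\label{lem:matrix}
Let $X$ and $Y$ be real symmetric $m\times m$ matrices.
\begin{enumerate}
\item (Weyl) $|\sigma_j(X)-\sigma_j(Y)|\leq\|X-Y\|$, and this norm is at most the largest absolute row sum of $X-Y$.
\item (Cauchy) If $X'$ is a principal submatrix of size at least $j$, then $\sigma_j(X)\geq\sigma_j(X')$.
\item (Ostrowski) If $S$ is diagonal and invertible, then $\sigma_j(SXS)=s_j\sigma_j(X)$, where $\min_aS_{aa}^2\leq s_j\leq\max_aS_{aa}^2$.
\item If $m=2M+1$, every subspace of dimension $M+1$ contains a unit vector $x$ with $x^{\mathsf T}Xx=\sigma_{M+1}(X)$.
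\end{enumerate}
\end{lemma}

The last part follows by continuity, since such a subspace meets both the span of the first $M+1$ eigenvectors and the span of the last $M+1$.

\subsection{Primitive prime divisors}

A prime $\ell$ is \emph{primitive for $N$} if $q$ has order $N$ modulo $\ell$. In that case $\ell>N$. Let $\Phi_N$ be the $N$-th cyclotomic polynomial, and let $\Phi_N^*$ be the largest divisor of $q^N-1$ composed of primes that are primitive for $N$.

\begin{theorem}[Zsigmondy \cite{Zs}; see also \cite{Roi}]
If $N\geq7$, there is a prime that is primitive for $N$. Moreover, $\Phi_N(q)/\Phi_N^*$ is either $1$ or a prime divisor of $N$.
\end{theorem}

The M\"obius product formula gives $\Phi_N(q)\geq q^{\varphi(N)}\prod_{d\geq1}(1-2^{-d})\geq q^{\varphi(N)}/4$. Also, $\Phi_{jL}(x)$ divides $\Phi_j(x^L)$. Hence, for $N\geq7$,
\begin{equation}\label{eq:zs}
\Phi_N^*\geq\frac{q^{\varphi(N)}}{4N},\qquad\text{and}\qquad \Phi_N^*\mid\Phi_j(q^L)\quad\text{if }N=jL.
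\end{equation}
We will use the standard inequalities $\varphi(N)\gg N/\log\log N$ and $\varphi(jL)\geq\varphi(j)\varphi(L)$.

For each prime $\ell$, fix an extension $v_\ell$ of the $\ell$-adic valuation to the algebraic numbers. Put $v=v_p/v_p(q)$, so that $v(q)=1$.

\section{The matrices $K_k$}\label{sec:blocks}

Fix $1\leq k\leq n/2$, and put
\[
m=n-2k+1,\qquad t=q^{-1},\qquad u=q^{-k},\qquad\rho=q^{-k/2}.
\]
For $0\leq a\leq m$, let
\[
\alpha_a=u(1-t^a)(1-t^{m-a}),\qquad\beta_a=(1-ut^a)(1-ut^{m-a}).
\]
The difference of these numbers does not depend on $a$:
\[
\beta_a-\alpha_a=c:=(1-u)(1-ut^m).
\]
Set $r_a=\alpha_a/\beta_a$ and $\rho_a=\sqrt{r_a}$. Then $\rho_a=\rho_{m-a}$, and
\begin{equation}\label{eq:rho}
0\leq\rho-\rho_a\leq\rho\max\{t^a,t^{m-a}\}.
\end{equation}
Let $K=K_k$ be the symmetric $m\times m$ matrix with
\[
K_{aa}=1,\qquad K_{ab}=\rho_a\rho_{a+1}\cdots\rho_{b-1}\quad(a<b).
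\]
The following is a symmetric form of Lew's decomposition; compare \cite{Lavi}.

\begin{proposition}\label{prop:blocks}
The $k$-th block of $\Delta$ is similar to $(n-1)I-K_k$. Thus $\lambda_{k,j}=n-1-\sigma_j(K_k)$.
\end{proposition}

\begin{proof}
Write $[i]=(q^i-1)/(q-1)$, and let $E^i$ be the space of real functions on $i$-dimensional subspaces. Let $\mathsf U:E^i\to E^{i+1}$ be the inclusion matrix and $\mathsf D$ its transpose. The copies of the $k$-th block act on the spaces spanned by $f_a=\mathsf U^{a-1}f$, $1\leq a\leq m$, where $f$ runs over a basis of $E^k\cap\ker\mathsf D$ (see \cite[Sections 4 and 5]{Lew}). The well-known relation $\mathsf{DU}-\mathsf{UD}=([n-i]-[i])I$ on $E^i$ gives
\[
\mathsf Df_{a+1}=\sum_{i=k}^{k+a-1}([n-i]-[i])f_a=q^k[a][m-a]f_a.
\]
In particular $\mathsf{DU}f_m=0$, so $\mathsf Uf_m=0$.

By \eqref{eq:lap}, $(n-1)I-\Delta$ is the sum of the averaging operators $E^j\to E^i$. Each of them is the product of $|i-j|$ averaging operators between consecutive dimensions, and these act by
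\[
f_a\mapsto\frac{f_{a+1}}{[a+k]},\qquad f_{a+1}\mapsto\frac{q^k[a][m-a]}{[m-a+k]}f_a.
\]
For $0<a<m$ the two coefficients are positive and have product $r_a$. After rescaling the $f_a$, both are equal to $\rho_a$.
\end{proof}

Matrices of this product form are classically known to have tridiagonal inverses \cite{GK}. Let $T$ be the symmetric tridiagonal matrix with
\[
T_{aa}=D_a:=\alpha_{a-1}+\alpha_a,\qquad T_{a,a+1}=-\sqrt{\alpha_a\beta_a}.
\]

\begin{lemma}\label{lem:inverse}
We have $K^{-1}=I+T/c$. Every eigenvalue $\mu$ of $K$ is simple and positive, and $\mu<m$ if $m\geq2$. The number $y=\mu^{-1}-1$ satisfies $|y|\leq2/(q^{k/2}-1)$.
\end{lemma}

\begin{proof}
Define $B$ by $(Bx)_1=x_1$ and $(Bx)_{a+1}=(x_{a+1}-\rho_ax_a)/\sqrt{1-r_a}$. Since $K_{a+1,b}=\rho_aK_{ab}$ for $b\leq a$, the symmetric matrix $BKB^{\mathsf T}$ is upper triangular, and its diagonal entries are $1$. So $K^{-1}=B^{\mathsf T}B$, which equals $I+T/c$ because $1-r_a=c/\beta_a$.

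Hence $K$ is positive definite, and its trace is $m$. Its eigenvalues are simple because $T$ is tridiagonal with all $T_{a,a+1}\neq0$. Finally, $y$ is an eigenvalue of $T/c$, whose $a$-th absolute row sum is
\[
\frac{\rho_{a-1}}{1-\rho_{a-1}}+\frac{\rho_a}{1-\rho_a}\leq\frac{2\rho}{1-\rho}.\qedhere
\]
\end{proof}

It follows that $0<\lambda_{k,j}<n-1$. Therefore \eqref{eq:count} holds if and only if no two of the matrices $K_k$ have a common eigenvalue.

For $m\geq2$ we have $\alpha_1\leq D_a\leq2u$ and $D_1=D_m\leq u$. Explicitly,
\begin{equation}\label{eq:V}
D_a=2u(1+t^m)-V_a,\qquad V_a=u(1+t)(t^{a-1}+t^{m-a}).
\end{equation}
To handle the off-diagonal part of $T$, we introduce the weights
\begin{equation}\label{eq:w}
w_a=\exp\left(\sum_{d\geq1}\frac{(1+u^d)(t^{ad}+t^{(m+1-a)d})}{d(1+t^d)}\right),\qquad1\leq a\leq m.
\end{equation}

\begin{lemma}\label{lem:w}
Let $m\geq2$ and $S=\diag(w_a^{-1/2})$. Then $T=\diag(D_a)-\rho SPS$. Moreover, $w_a=w_{m+1-a}=1+O(t^a+t^{m+1-a})$, and
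\[
1\leq w_a\leq w_1\leq\frac1{(1-t)(1-t^2)}.
\]
\end{lemma}

\begin{proof}
For $0<a<m$,
\[
\log(w_aw_{a+1})=\sum_{d\geq1}\frac{(1+u^d)(t^{ad}+t^{(m-a)d})}{d}=-\log\frac{\alpha_a\beta_a}u,
\]
which gives the formula for $T$. The function $a\mapsto\log w_a$ is positive, convex and symmetric, and is $O(t^a+t^{m+1-a})$. Since $t^d+t^{md}\leq t^d(1+t^d)$, we have $\log w_1\leq-\log((1-t)(1-ut))$, and $u\leq t$.
\end{proof}

\section{Proof of Theorem \ref{thm:est}}\label{sec:est}

We begin with the bound behind \eqref{eq:bulk}.

\begin{lemma}\label{lem:bulk}
The matrix $E=q^{k/2+\varepsilon(k)}(K-I-\rho P)$ satisfies $\|E\|\leq C_q$. For fixed $n$ and large $q$, it satisfies $\|E\|<2$.
\end{lemma}

\begin{proof}
Consider row $i$ of $K-I-\rho P$. Its diagonal entry is $0$. The entries next to the diagonal are $\rho_a-\rho$, for $a\in\{i-1,i\}$ with $0<a<m$. An entry at distance $d\geq2$ from the diagonal lies in $[0,\rho^d]$.

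If $k\geq3$, then $\rho\leq t^{3/2}$, and by \eqref{eq:rho} the absolute row sum is at most
\[
2\rho t+\frac{2\rho^2}{1-\rho}\leq2\rho t\left(1+\frac{\sqrt t}{1-\sqrt t}\right)=C_q\,\rho t.
\]
If $k\leq2$, then $t\leq\rho$, so $\rho-\rho_a\leq\rho^{a+1}+\rho^{m-a+1}$. The terms $\rho^{a+1}$, together with the bounds $\rho^2,\ldots,\rho^{i-1}$ for the entries further left, are distinct powers of $\rho$ with exponents at least $2$. The same holds for the terms $\rho^{m-a+1}$ and the entries further right. So the absolute row sum is at most $2\rho^2/(1-\rho)\leq C_q\,\rho^2$. In both cases $\|E\|\leq C_q$.

Now fix $n$ and let $q\to\infty$. We have $\rho_a/\rho=1-(t^a+t^{m-a})/2+O(t^2)$ for $0<a<m$, so $E$ tends to a limit $E_0$. If $m\leq2$, then $\|E_0\|\leq1$. If $m\geq3$, the entries of $E_0$ have absolute value at most $1$ on the pairs $\{a,a+2\}$, at most $1/2$ on $\{1,2\}$ and $\{m-1,m\}$, and vanish elsewhere. These pairs form an $m$-cycle, whose adjacency matrix has norm $2$. By the Perron--Frobenius theorem, $\|E_0\|<2$.
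\end{proof}

For \eqref{eq:middle}, let $m=2M+1\geq3$ and let $\tau$ be the middle eigenvalue of $T$. Applying Lemma \ref{lem:matrix}(4) to the vectors supported on odd indices gives
\begin{equation}\label{eq:crude}
u(1-t)(1-t^2)\leq\alpha_1\leq\tau\leq2u,\qquad\text{and}\qquad\tau=\alpha_1\ \text{ if }M=1.
\end{equation}
A better choice of subspace shows that $\tau$ is close to the weighted mean
\[
\bar D=\frac1\Omega\odd w_aD_a,\qquad\text{where }\Omega=\odd w_a.
\]

\begin{lemma}\label{lem:var}
Let $\eta=uw_1^3/(1-t)^2$. Then $\tau=(1-\theta)\bar D+\theta D^*$, where $0\leq\theta\leq\eta/(1+\eta)$ and $D^*$ is a convex combination of the $D_a$ with $a$ even.
\end{lemma}

\begin{proof}
Let $\bar V=2u(1+t^m)-\bar D$ be the corresponding mean of the $V_a$. By symmetry,
\begin{equation}\label{eq:Vbar}
\Omega\bar V=2u(1+t)\odd w_at^{a-1}\leq\frac{2uw_1}{1-t}.
\end{equation}
For $0\leq j\leq M+1$, put
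\[
F_j=\sum_{a\text{ odd},\ a<2j}w_a(\bar D-D_a)=\sum_{a\text{ odd},\ a<2j}w_a(V_a-\bar V).
\]
Then $F_0=F_{M+1}=0$ and $F_{M+1-j}=-F_j$. If $2j\leq M+1$, the range of summation is disjoint from its mirror image, so $F_j$ is a difference of two numbers in $[0,\Omega\bar V/2]$. Hence $|F_j|\leq uw_1/(1-t)$ for all $j$.

In the coordinates $\xi=Sx$, Lemma \ref{lem:w} gives
\[
x^{\mathsf T}Tx=\sum_aw_aD_a\xi_a^2-2\rho\sum_a\xi_a\xi_{a+1}.
\]
Consider the $(M+1)$-dimensional subspace defined by
\[
\xi_{2j}=\frac{F_j}{2\rho}(\xi_{2j+1}-\xi_{2j-1}),\qquad1\leq j\leq M.
\]
On this subspace,
\[
-2\rho\sum_a\xi_a\xi_{a+1}=\sum_{j=1}^MF_j(\xi_{2j-1}^2-\xi_{2j+1}^2)=\odd w_a(\bar D-D_a)\xi_a^2,
\]
and therefore $x^{\mathsf T}Tx=\bar D\odd x_a^2+\even D_ax_a^2$. Furthermore,
\[
\even x_a^2\leq w_1\,\frac{\max_jF_j^2}{u}\odd\xi_a^2\leq\eta\odd x_a^2.
\]
Take the unit vector $x$ provided by Lemma \ref{lem:matrix}(4), and put $\theta=\even x_a^2$.
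\end{proof}

\begin{lemma}\label{lem:middle}
The estimate \eqref{eq:middle} holds with $C=C_q$. For fixed $n$ and large $q$, it holds with $C=2$.
\end{lemma}

\begin{proof}
If $m=1$, the left-hand side is zero. Otherwise let $\mu$ be the middle eigenvalue of $K$, and put
\[
s=\frac1{M+1},\qquad\chi=\frac\tau{2u},\qquad\delta=\frac{1-\mu}{2u}=\frac{\chi}{c+2u\chi}.
\]
The estimate says that $|\delta-(1-s)|\leq Ct/2$. Note that $\delta$ is an increasing function of $\chi>0$, and that $\chi=\alpha_1/(2u)$ corresponds to $\delta=r_1/(2u)$.

Since $\alpha_1\leq r_1\leq u$ and $c+2u\geq1$, \eqref{eq:crude} gives $(1-t)(1-t^2)/2\leq\delta\leq1$, and $\delta\leq1/2$ if $M=1$. So the error is at most $t$ if $M=1$. For any $M$, it is at most $1$ if $q=2$ and at most $19/27$ if $q=3$. Both values are less than $C_qt/2=1/(q-\sqrt q)$. We may thus assume that $s\leq1/3$ and $t\leq1/4$.

We bound the three quantities in Lemma \ref{lem:var}. First,
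\[
\theta\leq\frac t{t+(1-t)^5(1-t^2)^3}\leq\frac{t}{t+\frac45(1-t)^5}\leq\frac{5t}2,
\]
since the last denominator decreases on $[0,1/4]$ and exceeds $2/5$ at $t=1/4$. Second, for even $a$ we have $V_a\leq u(1+t)(t+t^3)\leq4ut/3$, so
\[
1-\frac{2t}3\leq\frac{D^*}{2u}\leq1.
\]
Third, $M+1\leq\Omega\leq(M+1)w_1$. As $D_1=D_m\leq u$, we get $\bar D\leq2u-2uw_1/\Omega\leq2u(1-s)$. In the other direction, \eqref{eq:Vbar} gives
\[
\frac{\bar D}{2u}\geq1-\frac s{(1-t)^2(1-t^2)}\geq1-s(1+2t+7t^2).
\]
Here the power series $(1-t)^{-2}(1-t^2)^{-1}=1+2t+\cdots$ has positive coefficients, so the last inequality only needs to be checked at $t=1/4$.

Together these bounds give $\bar D/(2u)-2t\theta/3\leq\chi\leq1-s+s\theta$. Hence $\chi_-\leq\chi\leq\chi_+$, where
\[
\chi_-=1-s-2st-4t^2>0,\qquad\chi_+=1-s+t.
\]
Since $\chi_+\geq2/3$, we have $c+2u\chi_+\geq1-u-ut^m+4u/3\geq1$, and so $\delta\leq\chi_+$. Since $c\leq1-u$ and $\chi_-\leq1-s$,
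\[
\delta\geq\frac{\chi_-}{1+u(2\chi_--1)}\geq\chi_--u\chi_-(2\chi_--1)\geq\chi_--t(1-s)(1-2s).
\]
We conclude that
\[
-(1-s+2s^2)t-4t^2\leq\delta-(1-s)\leq t.
\]
As $1-s+2s^2<1$, the error is at most $t$ when $n$ is fixed and $q$ is large. In general it is at most $t+4t^2$. This is at most $t/(1-\sqrt t)=C_qt/2$, because $(1+4t)(1-\sqrt t)=1-\sqrt t\,(1-2\sqrt t)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Parts 1 and 3 follow from Proposition \ref{prop:blocks}, Weyl's inequality, and Lemmas \ref{lem:bulk} and \ref{lem:middle}.

For part 2, fix $q$, take $k=1$, and let $n\to\infty$. For fixed $d$, \eqref{eq:rho} shows that $K_{a,a+d}\to\rho^d$ as $a$ and $m-a$ tend to infinity. Since all entries of $K$ are positive,
\[
\liminf_{n\to\infty}\sigma_1(K)\geq\liminf_{n\to\infty}\frac1m\sum_{a,b}K_{ab}\geq1+2\sum_{d\geq1}\rho^d=1+2\rho+C_q\,q^{-1}.
\]
So for $k=j=1$ the left-hand side of \eqref{eq:bulk} has lower limit at least $C_q\,q^{-1}$.
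\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Each interval has center $n-2+\zeta q^{-i/2}$ and radius at most $7q^{-(i+1)/2}$, where $4/n\leq|\zeta|\leq2$. Here $i=k$ in \eqref{eq:bulk} and $i=2k$ in \eqref{eq:middle}. Once $q$ exceeds a suitable multiple of $n^2$, the intervals avoid $0$, $n-2$ and $n-1$, and those with different values of $i$ are disjoint. Two intervals with the same $i$ are disjoint if $|\zeta-\zeta'|>14q^{-1/2}$.

We have $|\cos x-\cos x'|\geq2(x-x')^2/\pi^2$ on $[0,\pi]$. Hence $|\zeta-\zeta'|\gg n^{-2}$ for two intervals of type \eqref{eq:bulk} with the same $i$, which settles the odd case.

For even $n$ we must also compare $\cos\vartheta=M/(M+1)$ with the numbers $\cos(j\pi/N)$, $1\leq j<N\leq n$, coming from block $2k$. Here $M=n/2-k\geq2$, since $2k<n/2$. The number $e^{\sqrt{-1}\,\vartheta}$ is a root of $(M+1)x^2-2Mx+(M+1)$. It is not a root of unity, as $2M/(M+1)\notin\ZZ$. The theorem of Baker and W\"ustholz \cite{BW} bounds a non-zero linear form in two principal logarithms from below by $\exp(-O(\log^2n))$, provided the algebraic numbers have degree at most $2$ and naive height at most $n$, and the coefficients are integers of absolute value at most $n$. Thus $|N\vartheta-j\pi|\geq n^{-O(\log n)}$, and so $|\zeta-\zeta'|\geq n^{-O(\log n)}$.
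\end{proof}

\section{Common eigenvalues of the matrices $K_k$}\label{sec:common}

We first clear denominators. Put
\[
\hat c_k=q^{n+1}c=(q^k-1)(q^{n+1-k}-1),\qquad Z=q^{n+1-k/2}\,T,
\]
and $e_a=(q^a-1)(q^{m-a}-1)$. The entries of $Z$ are algebraic integers, with
\begin{equation}\label{eq:Z}
Z_{aa}=q^{k/2}(e_{a-1}+e_a),\qquad Z_{a,a+1}^2=b_a:=e_a(q^{a+k}-1)(q^{m-a+k}-1).
\end{equation}
We have $e_0=e_m=0$, and $e_a\equiv b_a\equiv1\pmod q$ for $0<a<m$.

\begin{lemma}\label{lem:padic}
Let $\mu$ be an eigenvalue of $K_k$, and let $y=\mu^{-1}-1$. Then $\hat c_kq^{-k/2}y$ is an eigenvalue of $Z$, and hence an algebraic integer. In particular $v(y)\geq k/2$. If $n$ is odd, then $v(y)=k/2$.
\end{lemma}

\begin{proof}
The first claims follow from Lemma \ref{lem:inverse} and $v(\hat c_k)=0$. If $n$ is odd, then $m$ is even and $\det Z\equiv\pm b_1b_3\cdots b_{m-1}\pmod{q^{k/2}}$. So $v(\det Z)=0$, and every eigenvalue of $Z$ has valuation $0$.
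\end{proof}

This already excludes common eigenvalues when $n$ is odd. From now on, $n\geq12$ is even, $\mu$ is a common eigenvalue of $K_k$ and $K_{k'}$ with $k<k'$, and $y=\mu^{-1}-1$. Put
\[
A=n+1-k,\qquad A'=n+1-k'.
\]
The two matrices have sizes $m=A-k=2M+1$ and $m'=A'-k'=2M'+1$, and
\[
k<k'<A'<A<2A'.
\]
The matrix $K_k$ commutes with the reversal $a\mapsto m+1-a$ and has simple eigenvalues. So each of its eigenvectors is symmetric or antisymmetric.

\begin{lemma}\label{lem:rational}
The number $y$ is rational and non-zero, and $m'\geq3$. Moreover,
\begin{equation}\label{eq:cong}
my\equiv1-m\pmod{\Phi_A^*},\qquad m'y\equiv1-m'\pmod{\Phi_{A'}^*},
\end{equation}
and the $\mu$-eigenvectors of both matrices are symmetric.
\end{lemma}

\begin{proof}
Let $\ell$ be primitive for $A$, and let $\ell^e$ be the exact power of $\ell$ dividing $q^A-1$. For $0<a<m$,
\[
1-r_a=\frac{(q^k-1)(q^A-1)}{(q^{a+k}-1)(q^{m-a+k}-1)}\equiv0\pmod{\ell^e},
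\]
as both exponents in the denominator are less than $A$. By a diagonal conjugation, $K_k$ is similar to the rational matrix with entries $1$ on and below the diagonal, and $r_a\cdots r_{b-1}$ in position $(a,b)$ for $a<b$. That matrix is congruent to the all-ones matrix, so
\begin{equation}\label{eq:charpoly}
\det(xI-K_k)\equiv x^{m-1}(x-m)\pmod{\ell^e}.
\end{equation}
Since $\ell>A>m$, exactly one eigenvalue of $K_k$ has $v_\ell=0$, and all others have $v_\ell>0$.

On the other hand, $\hat c_{k'}y$ is an algebraic integer and $\ell\nmid\hat c_{k'}$. Hence $v_\ell(\mu^{-1})\geq0$, so $\mu$ is the unique eigenvalue with $v_\ell=0$. Both characteristic polynomials are rational, so the same argument applies to every Galois conjugate of $\mu$. Therefore $\mu$ is rational. By \eqref{eq:charpoly}, $\mu\equiv m\pmod{\ell^e}$. Letting $\ell$ vary gives the first congruence in \eqref{eq:cong}. Since $1<m<\ell$, we also get $\mu\neq1$. So $y\neq0$ and $m'\neq1$.

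On antisymmetric vectors, $K_k$ acts by the symmetric $M\times M$ matrix with entries
\[
K_{ab}-K_{a,m+1-b}=K_{ab}(1-r_br_{b+1}\cdots r_M),\qquad a\leq b\leq M.
\]
All these entries have $v_\ell>0$, and so do the eigenvalues of this matrix. Hence the $\mu$-eigenvector is symmetric.

A prime that is primitive for $A'$ does not divide $\hat c_k$, because $k<A'<A<2A'$. So we may repeat the argument with the two matrices exchanged.
\end{proof}

Next we bound the denominator of $y$. Put $g=\gcd(k,k',n+1)$ and
\[
g_1=\gcd(k,k'),\quad g_2=\gcd(k,A'),\quad g_3=\gcd(A,k'),\quad g_4=\gcd(A,A').
\]
Since $k+A=k'+A'=n+1$, all the $g_i$ are at most $k'$, and any two of them have greatest common divisor $g$. Any two also have a common multiple among $k$, $k'$, $A$, $A'$, $k'-k$ and $A-k'$. Thus
\begin{equation}\label{eq:pairs}
g_ig_j\leq gn\qquad(i\neq j).
\end{equation}
Define
\[
G=(q^g-1)^{-2}\prod_{i=1}^4(q^{g_i}-1).
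\]

\begin{lemma}\label{lem:G}
The number $Gy$ is a non-zero integer, $q^{k'}$ divides $(Gy)^2$, and $|y|\leq4q^{-k'/2}$. Furthermore,
\begin{equation}\label{eq:size}
g_1+g_2+g_3+g_4-2g\geq k'-4,
\end{equation}
and both $\Phi_A^*$ and $\Phi_{A'}^*$ are at most $3nG$.
\end{lemma}

\begin{proof}
For positive integers, $\gcd(x_1x_2,x_3x_4)$ divides the product of the four numbers $\gcd(x_i,x_j)$ with $i\leq2<j$. Apply this to the quotients of $q^k-1$, $q^A-1$, $q^{k'}-1$ and $q^{A'}-1$ by $q^g-1$. We find that $\gcd(\hat c_k,\hat c_{k'})$ divides $G$. The first three claims now follow from Lemmas \ref{lem:inverse}, \ref{lem:padic} and \ref{lem:rational}, as $k'\geq2$.

They imply $q^{k'}/4\leq G\leq4q^{g_1+g_2+g_3+g_4-2g}$, which gives \eqref{eq:size}. By \eqref{eq:cong}, $\Phi_A^*$ divides the integer $G(m(1+y)-1)$. This integer is positive since $\mu<m$, and is at most $3nG$ since $|y|\leq2$. The same holds for $A'$.
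\end{proof}

\begin{proposition}\label{prop:structure}
If $n$ exceeds a suitable absolute constant, then $k'=2k$, the eigenvalue $\mu$ is the middle eigenvalue of $K_k$, and $n+1=hk$ for an odd integer $h$ with $5\leq h\ll\log\log n$.
\end{proposition}

\begin{proof}
Write $\Lambda=\log\log n$. By \eqref{eq:zs} and Lemma \ref{lem:G}, $q^{\varphi(A)}\leq12n^2G\leq12n^2q^{4k'}$. As $A>n/2$, this gives
\begin{equation}\label{eq:klarge}
k'\gg n/\Lambda.
\end{equation}
Let $L=\max_ig_i$. By \eqref{eq:size}, $L\gg n/\Lambda$. By \eqref{eq:pairs}, the other three $g_i$ are $O(g\Lambda)$.

\emph{Step 1: $g\gg n/\Lambda^3$.} If $L=g_1$, then $L\leq k'/2$, and \eqref{eq:size} gives $g\Lambda\gg k'$, which suffices.

Otherwise $L$ divides some $N\in\{A,A'\}$. Write $N=jL$, so that $j\ll\Lambda$, and let $m_0\in\{m,m'\}$ be the size of the corresponding matrix. The number $W=G/(q^L-1)$ is an integer with $\log_qW\ll g\Lambda$. Since $L\leq k'$, Lemma \ref{lem:G} shows that $H=(Gy)^2/q^L$ is an integer with $1\leq H\leq16W^2$. Multiplying \eqref{eq:cong} by $G$ and squaring, we see that $\Phi_N^*$ divides $R(q^L)$, where
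\[
R(x)=m_0^2Hx-(m_0-1)^2W^2(x-1)^2.
\]
It also divides $\Phi_j(q^L)$. So it divides the resultant $\prod_\zeta R(\zeta)$, where $\zeta$ runs over the primitive $j$-th roots of unity. For $|\zeta|=1$,
\[
R(\zeta)/\zeta=m_0^2H+(m_0-1)^2W^2|\zeta-1|^2\in[1,\,20n^2W^2].
\]
Thus the resultant is non-zero, and $\Phi_N^*\leq(20n^2W^2)^j$. By \eqref{eq:zs},
\[
n/\Lambda\ll\Lambda(\log n+g\Lambda),
\]
which proves the claim.

\emph{Step 2: $k'=2k$.} Both $k$ and $k'$ are multiples of $g$, so $\rho=o(1/n)$. The non-zero eigenvalues of $P$ have absolute value in $[4/n,2]$. By Lemma \ref{lem:w} and Lemma \ref{lem:matrix}(1),(3), every eigenvalue of $T$ other than the middle one has absolute value $\gg\rho/n$ and $\ll\rho$. The middle one lies between $3u/8$ and $2u$, by \eqref{eq:crude}. Since $cy$ is an eigenvalue of $T$ and $1/4\leq c\leq1$,
\[
-\log_q|y|=\begin{cases}k+O(1)&\text{if $\mu$ is the middle eigenvalue of $K_k$,}\\ k/2+O(\log n)&\text{otherwise.}\end{cases}
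\]
The same holds for $k'$. The numbers $k$, $k/2$, $k'$ and $k'/2$ are multiples of $g/2$, and $g/\log n\to\infty$. Hence the two main terms are equal. As $k<k'$, this forces $k=k'/2$, with $\mu$ the middle eigenvalue of $K_k$.

\emph{Step 3: $k$ divides $n+1$.} Now $g_1=k$ and $g_2=g_4=g$, so \eqref{eq:size} says that $g_3\geq k-4$. Since $g_3$ divides $2k$ and $k$ is large, $g_3\in\{k,2k\}$. So $k$ divides $A$, and $n+1=hk$ with $h$ and $k$ odd. Finally, $m'=(h-4)k>0$ gives $h\geq5$, and \eqref{eq:klarge} gives $h\ll\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

In the next three lemmas, $n$ exceeds a suitable absolute constant and $\mu$ is a common eigenvalue as in Proposition \ref{prop:structure}. Thus $k\gg n/\log\log n$ is odd, $u=q^{-k}\ll n^{-3}$, and
\[
m=(h-2)k,\qquad m'=(h-4)k\geq n/5,\qquad G=(q^k-1)(q^{2k}-1).
\]

\begin{lemma}\label{lem:mod8}
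We have $p\equiv\pm1\pmod8$.
\end{lemma}

\begin{proof}
On symmetric vectors, $Z$ acts by a tridiagonal matrix of size $M+1$. Its diagonal entries are divisible by $q^{k/2}$, and the products of its opposite off-diagonal entries are $b_1,\ldots,b_{M-1},2b_M$. Let $Q_k\in\ZZ[x]$ be the characteristic polynomial of this matrix with the diagonal replaced by zeros. Define $Q_{2k}$ in the same way for the block $2k$.

By Lemmas \ref{lem:padic} and \ref{lem:rational}, the numbers $Y=\hat c_kq^{-k}y$ and $Y'=\hat c_{2k}q^{-k}y$ are integers, and
\begin{equation}\label{eq:Q}
Q_k(q^{k/2}Y)\equiv0\pmod{q^{k/2}},\qquad Q_{2k}(Y')\equiv0\pmod{q^k}.
\end{equation}
If $M$ were odd, then $Q_k(0)=\pm2b_1b_3\cdots b_M$ would have valuation $v(2)\leq1<k/2$, contradicting \eqref{eq:Q}. So $M$ is even, and $M'=M-k$ is odd.

Suppose that $p$ is odd. Define $\mathcal C_j\in\ZZ[x]$ by $\mathcal C_j(z+z^{-1})=z^j+z^{-j}$. Since all $b_a\equiv1\pmod q$, the three-term recurrence for tridiagonal determinants gives
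\[
Q_{2k}\equiv\mathcal C_{M'+1}=\mathcal C_{(M'+1)/2}^2-2\pmod p.
\]
By \eqref{eq:Q}, $2$ is a square modulo $p$. Hence $p\equiv\pm1\pmod8$.

It remains to exclude $p=2$. Expand $\det(q^{k/2}YI-Z)=0$ as a sum over matchings of the path on $m$ vertices. By \eqref{eq:Z}, an edge $\{a,a+1\}$ contributes the factor $-b_a$, and an unmatched vertex $a$ contributes $q^{k/2}(Y-e_{a-1}-e_a)$. For each odd $a$ there is one matching that misses only $a$, and all other matchings miss an odd number of vertices, at least three. Dividing by $q^{k/2}$ and reducing modulo $q$, we get
\[
(M+1)Y\equiv\sum_{a=1}^{m-1}e_a\equiv2M\pmod q.
\]
Since $q$ and $M$ are even, $Y$ is even, and hence so is $Y'=\hat c_{2k}Y/\hat c_k$. As $M'$ is odd, $Q_{2k}$ is an even polynomial whose constant term is twice an odd number. Therefore $Q_{2k}(Y')\equiv2\pmod4$, contradicting \eqref{eq:Q}.
\end{proof}

\begin{lemma}\label{lem:real}
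There is $\gamma\in[4,16]$, depending only on $q$, such that
\begin{equation}\label{eq:gamma}
q^ky=2-\frac\gamma m+O(n^{-2}).
\end{equation}
Moreover, for some positive integer $j\ll\sqrt n$,
\begin{equation}\label{eq:sparse}
n+1=\frac{h(h-2)}{(h-4)^2}\cdot\frac{\pi^2j^2}\gamma+O(\log n).
\end{equation}
\end{lemma}

\begin{proof}
In the block $k$ we have $y=\tau/c$ and $c=1+O(u)$, and Lemma \ref{lem:var} gives $\tau=\bar D+O(u^2)$. By \eqref{eq:V} and \eqref{eq:Vbar},
\[
q^ky=2-\frac{2(1+t)}\Omega\odd w_at^{a-1}+O(u).
\]
By Lemma \ref{lem:w}, $\Omega=m/2+O(1)$. By \eqref{eq:w}, $w_a=w_a^\circ+O(u+t^{m+1-a})$, where
\[
w_a^\circ=\exp\left(\sum_{d\geq1}\frac{t^{ad}}{d(1+t^d)}\right)\in[1,2].
\]
This proves \eqref{eq:gamma}, with $\gamma=4(1+t)\sum_{i\geq0}w_{2i+1}^\circ t^{2i}$.

Now apply Lemma \ref{lem:w} to the block $2k$, and let $S$ and $P$ refer to that block. By Weyl's inequality, $q^ky=\sigma_j(-SPS)+O(q^{-k})$ for some $j$. This eigenvalue is $2-O(1/n)$ by \eqref{eq:gamma}, and it is at most $2\cos(j\pi/(m'+1))$ by Lemma \ref{lem:matrix}(3). Hence $j\ll\sqrt n$.

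Delete the first and last $J=\lceil2\log_2n\rceil$ indices. The remaining diagonal entries of $S$ are $1+O(n^{-2})$, so Lemma \ref{lem:matrix}(2) gives
\[
\sigma_j(-SPS)\geq2\cos\frac{j\pi}{m'+1-2J}-O(n^{-2}).
\]
The two bounds show that $q^ky=2-(j\pi/m')^2+O(n^{-2}\log n)$. Comparing with \eqref{eq:gamma}, we get $\pi^2j^2=\gamma(m')^2/m+O(\log n)$, which is \eqref{eq:sparse}.
\end{proof}

\begin{lemma}\label{lem:phi}
We have $\varphi(n+1)<0.51(n+1)$.
\end{lemma}

\begin{proof}
Suppose not. Since $k$ divides $n+1$, we have $\varphi(k)\geq0.51k$. Put $X=q^k$.

If $h\geq9$, then $\varphi(A')\geq\varphi(h-2)\varphi(k)\geq3.06k$. By \eqref{eq:zs}, this contradicts the bound $\Phi_{A'}^*\leq3nX^3$ of Lemma \ref{lem:G}.

If $h=5$ put $\kappa=2$, and if $h=7$ put $\kappa=1$. Then $A=(h-1)k$, and $\Phi_A^*$ divides $\Phi_{h-1}(X)=(X-1)^2+\kappa X$. So $G\equiv-\kappa X(X+1)\pmod{\Phi_A^*}$, and \eqref{eq:cong} gives
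\[
m\cdot\frac{Gy}X\equiv\kappa(m-1)(X+1)\pmod{\Phi_A^*}.
\]
By Lemma \ref{lem:G}, both sides are integers of size $O(nX)$. Since $\varphi(A)\geq2\varphi(k)\geq1.02k$, they are equal. Hence
\[
q^ky=\kappa\left(1-\frac1m\right)\frac{X^2}{(X-1)^2}=\kappa-\frac\kappa m+O(q^{-k}).
\]
This contradicts \eqref{eq:gamma}, as $\gamma\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
If $n$ is odd, Lemma \ref{lem:padic} shows that an eigenvalue $\mu$ of $K_k$ determines $k=2v(\mu^{-1}-1)$. So there are no common eigenvalues, and \eqref{eq:count} holds.

Choose $n_0$ large enough for Proposition \ref{prop:structure} and the three lemmas above. All the constants involved are absolute and effective. Cases 2 and 3 then follow from Lemmas \ref{lem:mod8} and \ref{lem:phi}.

Fix $q$. If $n_0\leq n\leq x$ and \eqref{eq:count} fails, then $n$ satisfies \eqref{eq:sparse} for some $h\ll\log\log x$ and $j\ll\sqrt x$. Each pair $(h,j)$ allows $O(\log x)$ values of $n$. So there are $O(\sqrt x\log^2x)$ exceptional values in all.

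Finally, for even $n\geq n_0$, Proposition \ref{prop:structure} shows that a common eigenvalue and its two blocks are determined by $h$. There are $O(\log\log n)$ possible values of $h$, which gives the last assertion.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We know of no pair $(n,q)$ for which \eqref{eq:count} fails, but two kinds of pairs are left open. In both, $n$ is even and $q\leq n^{O(\log n)}$.

The first kind consists of finitely many pairs with $n<n_0$. We have not computed $n_0$ or checked these pairs. In the second kind, $p\equiv\pm1\pmod8$ and $\varphi(n+1)<0.51(n+1)$, and $n$ satisfies \eqref{eq:sparse}. To exclude these for large $n$, it would be enough to show that the middle eigenvalue of $K_k$ is irrational whenever $n+1=hk$ with $h\geq5$.

\begin{thebibliography}{99}

\bibitem{BW} A.~Baker and G.~W\"ustholz. Logarithmic forms and group varieties. \emph{J. Reine Angew. Math.} 442 (1993), 19--62.

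\bibitem{GK} F.~R. Gantmacher and M.~G. Krein. \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}. AMS Chelsea, revised edition, 2002.

\bibitem{Gar} H.~Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. \emph{Ann. of Math.} 97 (1973), 375--423.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson. \emph{Matrix Analysis}. Cambridge University Press, second edition, 2013.

\bibitem{Lavi} Y.~Lavi. The spectrum of free projective geometries over finite chain rings. arXiv:2611.16443, 2026.

\bibitem{Lew} A.~Lew. Asymptotic behavior of Laplacian eigenvalues of subspace inclusion graphs. arXiv:2308.08397, 2023.

\bibitem{Pap08} M.~Papikian. On the eigenvalues of $p$-adic curvature. arXiv:0802.1571, 2008.

\bibitem{Pap16} M.~Papikian. On Garland's vanishing theorem for $\mathrm{SL}_n$. arXiv:1612.07904, 2016.

\bibitem{Roi} M.~Roitman. On Zsigmondy primes. \emph{Proc. Amer. Math. Soc.} 125 (1997), 1913--1919.

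\bibitem{Vol} P.~Vollrath. Full resolution to Papikian's conjecture. arXiv:2510.15161, 2025.

\bibitem{Zs} K.~Zsigmondy. Zur Theorie der Potenzreste. \emph{Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}

\end{document}
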